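# Unicity of types for special linear groups in arbitrary residual characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latham conjectured that a supercuspidal representation of $\mathrm{SL}_N(F)$ of ramification degree $e$ has exactly $e$ archetypes. We prove that this holds for all supercuspidal representations if and only if $N$ is not a power of the residual characteristic and the residue cardinality does not divide $N^2$. We classify the archetypes of all supercuspidal representations of $\mathrm{SL}_2(F)$, for every $F$. We also disprove the Latham–Nevins unicity conjecture for tame supercuspidal representations.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\mathfrak o$, uniformizer $\varpi$, and residue field $k$ of order $q$ and characteristic $p$. Let $N\ge2$, $G=\mathrm{GL}_N(F)$ and $\bar G=\mathrm{SL}_N(F)$. Write $\bar H=H\cap\bar G$ and $\chi\pi=\pi\otimes(\chi\circ\det)$. The $p$-part of an integer $a$ is $a_p$.

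An irreducible representation of a compact open subgroup of $\bar G$ is *typical* for a supercuspidal $\bar\pi$ if $\bar\pi$ is the only irreducible representation containing it. An *archetype* is a $\bar G$-conjugacy class of typical representations of maximal compact subgroups.

Choose a supercuspidal representation $\pi$ of $G$ containing $\bar\pi$. Let $X(\pi)=\{\chi:\chi\pi\cong\pi\}$, and let $f$ be the number of its unramified elements. The *ramification degree* is $e=N/f$.

### Previous results

Henniart [He] and Paškūnas [Pa] proved unicity of types for supercuspidals of $\mathrm{GL}_N(F)$. Latham [L1] proved that for $N=2$ and $p$ odd, $\bar\pi$ has exactly $e$ archetypes, all $G$-conjugate and induced from simple types. He conjectured the same count for all $N$ [L1, Conjecture 1.2]. He later proved it for essentially tame representations, that is, when $p\nmid e$ [L2]. He also treated depth-zero representations of general groups [L3].

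Strong forms of unicity fail for $\mathrm{Sp}_4$ [LN1] and for inner forms of $\mathrm{GL}_N$ [Ya]. Latham and Nevins [LN1, LN2] conjectured a weaker form: every type on a maximal compact subgroup for a tame supercuspidal is induced from a conjugate of Yu's type. They proved this for toral representations under a depth condition. To my knowledge, this conjecture and the wild case of $\mathrm{SL}_N$, even for $N=2$, were open.

### New results

Let $(J,\lambda)$ be a maximal simple type in $\pi$, and let $K\supset J$ be a maximal compact subgroup of $G$. Call an archetype *standard* if it is $G$-conjugate to a constituent of $(\mathrm{Ind}_J^K\lambda)|_{\bar K}$.

Let $\rho$ be the Langlands parameter of $\pi$, and let $\mathrm{sw}$ denote the Swan conductor. Put
$$D(\chi)=\mathrm{sw}(\rho^\vee\otimes\chi\rho)-\mathrm{sw}(\rho^\vee\otimes\rho),\qquad X_j=\{\chi:D(\chi)\le j\}.$$
The $X_j$ are groups (§2). Put $\nu(\pi)=[X_f:X_0]$.

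**Theorem A.**

1. The representation $\bar\pi$ has exactly $e$ standard archetypes, and they are $G$-conjugate. If it has any other archetype, then $e\ge2$ and $\nu(\pi)\ge q^f$. In that case either $q^f\le N_pe_p$, or $e$ is a power of $p$ and $q^{f-1}\le N_pe_p$.
2. If $e=N$, then $\bar\pi$ has a nonstandard archetype if and only if $\nu(\pi)\ge q$. It then has at least $N(1+q)$ archetypes.
3. Latham's conjecture holds for all supercuspidals of $\mathrm{SL}_N(F)$ if and only if $N$ is not a power of $p$ and $q\nmid N^2$.

The inequalities in (1) are impossible when $p\nmid e$ and $e\geq 2$, so (1) contains the counts of [L1] and [L2]. For $N>2$ we do not enumerate all nonstandard archetypes. For $N=2$ we do, and by (1) only the case $p=e=2$ remains.

Let $R^y$, for $y>0$, be the upper ramification subgroups of the Weil group $W_F$. Say that an archetype $(\bar K,\bar\tau)$ *comes from a simple type* if, for some maximal simple type $(J',\lambda')$ of $G$, we have $\bar J'\subset\bar K$ and $\bar\tau$ contains a constituent of $\lambda'|_{\bar J'}$. Every archetype induced from a Bushnell–Kutzko type of $\bar G$ has this property.

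**Theorem B.** Let $N=p=e=2$. Choose $\pi$ of minimal conductor among its twists, so that $n=\mathrm{sw}(\rho)$ is odd. Put
$$t=\inf\{y>0:\rho|_{R^y}\text{ is reducible}\},\qquad w=2v_F(2)\le\infty .$$
Let $\delta=\lceil (t-1)/2\rceil+\eta$, where $\eta=1$ in the following cases and $\eta=0$ otherwise:

- (a) $|X(\pi)|=1$ and $t$ is an odd integer;
- (b) $|X(\pi)|=2$, $t$ is an odd integer, $n>3t$, and the projective image of inertia under $\rho$ has order $4$;
- (c) $|X(\pi)|=1$, $q=2$ and $t=w-\frac13$.

Then $\bar\pi$ has exactly $2(1+q+\dots+q^\delta)$ archetypes. Under $G$-conjugacy they fall into classes of sizes $2q^d$, for $0\le d\le\delta$.

Let $E$ be the quadratic field of a simple type in $\pi$. The $d$-th class comes from simple types if and only if
$$\{x\in\mathfrak o_E^\times:N_{E/F}(x)\in U_F^{\lceil (n+1)/4\rceil}\}\subset\mathfrak o+\mathfrak p_E^{2d}.$$

**Corollary.** For every $F$ with $p=2$, some supercuspidal of $\mathrm{SL}_2(F)$ has $2q+2$ archetypes, of which only two come from simple types. If $F$ has characteristic $2$, the number of archetypes is unbounded.

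**Theorem C.** For every $F$ with $p$ odd, the Latham–Nevins conjecture fails for a tame toral supercuspidal representation of $\mathrm{Sp}_{12}(F)$.

The reduction to twists in §3 follows Latham. The two cases in §4, the perturbation of simple characters and the use of Zsigmondy primes go back to Henniart and Paškūnas. To control wildly ramified twists we use the ramification theory of Bushnell and Henniart [BH2].

## 2. Results used

**(F1)** [BK1, §1] The restriction $\pi|_{\bar G}$ is a multiplicity-free direct sum. Its set $\Pi$ of constituents is one $G$-orbit, of size $|X(\pi)|$. An irreducible representation of $G$ containing a member of $\Pi$ is a twist of $\pi$.

**(F2)** [BK, Chapters 3, 5, 6, 8] After a twist, $(J,\lambda)$ is attached to a simple stratum $[\mathfrak A,n,0,\beta]$ in $\mathrm{End}_F(V)$, where $V=F^N$. A sufficiently ramified twist makes $n\ge2$, which we assume in §§4–5.

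Put $E=F[\beta]$, $r=-k_0(\beta,\mathfrak A)$, $U=\mathfrak A^\times$ and $U^j=U^j(\mathfrak A)$. The lattice chain $(L_i)$ of $\mathfrak A$ has period $e=e(E/F)$, and $V_i=L_i/L_{i+1}$ has dimension $f$ over $k$.

We have $\lambda=\kappa\otimes\sigma$. Here $\kappa$ is a $\beta$-extension, of $p$-power dimension, lying over a simple character $\theta$ of $H^1$, and $\sigma$ is a cuspidal representation of
$$J/J^1\cong\mathrm{Aut}_{k_E}(V_i)\cong\mathrm{GL}_m(k_E).$$
Put $H^j=H^1\cap U^j$. The group $E^\times J$ normalizes $\theta$, and the normalizer of $\theta$ in $U$ is $J$.

The representation $\pi$ is compactly induced from an extension of $\lambda$ to $E^\times J$. The irreducible representations containing $\lambda$ are the unramified twists of $\pi$. The $\theta$-isotypic subspace of $\pi$ is $\lambda$ (see [MS, §5]). We put $\Lambda=\mathrm{Ind}_J^U\lambda$, which is irreducible.

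**(F3)** Twisting carries simple characters and types attached to $\beta$ to ones on the same groups attached to $\beta+c$, for some $c\in F$, provided the level stays positive [BK2, Appendix].

Let $[\mathfrak A,n,j,\beta_1]$ and $[\mathfrak A,n,j,\beta_2]$ be simple, and let $\theta_i\in\mathcal C(\mathfrak A,j,\beta_i)$. If the $\theta_i$ intertwine, they are $U$-conjugate. If they are equal, the fields $F[\beta_i]$ have the same ramification index. If they are equal and $j=1$, then $H^1(\beta_1)=H^1(\beta_2)$. See [BK, (3.5.1), (3.5.8), (3.5.9), (3.5.11)].

**(F4)** Suppose $n\ge2$. If $r\ge2$, put $\gamma=\beta$. If $r=1$, choose a simple stratum $[\mathfrak A,n,1,\gamma]$ equivalent to $[\mathfrak A,n,1,\beta]$; then $[F[\gamma]:F]<[E:F]$.

Let $B$ be the centralizer of $\gamma$, and let $\mathfrak Q$ be the radical of $\mathfrak B=\mathfrak A\cap B$. Then $H^1=H^1(\gamma)=(1+\mathfrak Q)H^2$. Some $\theta_0\in\mathcal C(\mathfrak A,0,\gamma)$ agrees with $\theta$ on $H^2$. It is normalized by $J^1(\gamma)$ and by the normalizer of $\mathfrak B$ in $B^\times$. Both $\theta_0$ and $\theta|_{H^2}$ have intertwining $J^1(\gamma)B^\times J^1(\gamma)$. See [BK, (2.4.1), (3.1.15), (3.2.3), (3.3.1), (3.3.2)] or [Pa, §2].

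**(F5)** Suppose $[E:F]=N$, $0\le j\le r$ and $j<n$. Then $D(\chi)\le jf$ if and only if the restrictions of $\theta$ and $\chi\theta$ to $H^{j+1}$ intertwine. In the situation of Theorem B, $\mathrm{sw}(\rho^\vee\otimes\rho)=n$.

This is the conductor formula of [BHK], in the form given in [BH2, §§4–5]:
$$\mathrm{sw}(\rho^\vee\otimes\chi\rho)=N^2\,\Phi_\Theta(\mathbb A(\Theta,\chi\Theta)).$$
Here $\Theta$ is the endo-class of $\theta$. The function $\Phi_\Theta$ is strictly increasing, has slope $1/N$ on $[0,r/e]$, and fixes $n/e$. The distance $\mathbb A(\Theta,\chi\Theta)$ is at most $j/e$ exactly when the restrictions to $H^{j+1}$ intertwine.

By Clifford theory, $\rho$ and $\chi\rho$ are either isomorphic or disjoint on each $R^y$. The Swan conductor is the integral over $y$ of the codimension of the $R^y$-invariants. Hence
$$D(\chi)=\int_0^{y(\chi)}\dim\mathrm{End}_{R^y}(\rho)\,dy,\qquad y(\chi)=\inf\{y>0:\chi\rho\cong\rho\text{ on }R^y\}.\tag{1}$$
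In particular, each $X_j$ is a group, and $D(\chi)$ depends only on $\chi|_{U_F^1}$.

## 3. Twists and standard archetypes

**Lemma 3.1.** Let $0\le j<n$, with $j\le1$ or $j<r$. The following are equivalent:

1. $\chi\pi$ contains $\theta|_{H^{j+1}}$;
2. the restrictions of $\theta$ and $\chi\theta$ to $H^{j+1}$ intertwine;
3. some $u\in U$ conjugates $(H^{j+1},\chi\theta)$ to $(H^{j+1},\theta)$.

If $j\le1$, then $u$ normalizes $H^1$. If $j=0$, then $u$ normalizes $J$, and the $\theta$-isotypic subspace of $\chi\pi$ is ${}^u(\chi\lambda)$.

*Proof.* Characters occurring in the same irreducible representation intertwine, so (1) implies (2). Assume (2). A fundamental stratum cannot intertwine a null stratum, so twisting by $\chi$ has not changed $n$. Now (F3) gives (3), using $\gamma$ when $j=1$. Clearly (3) implies (1). The last assertions follow from (F2) and (F3). ∎

**Lemma 3.2.** Let $K$ be a maximal compact subgroup of $G$. Let $\tau$ be an irreducible representation of $K$ containing a representation $\bar\tau$ of $\bar K$ typical for $\bar\pi$. Let $\zeta$ be an irreducible representation of a compact open subgroup $C\subset G$ with $\mathrm{Hom}_{C\cap K}(\zeta,\tau)\ne0$. Then $\zeta$ occurs in a twist of $\pi$.

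*Proof.* The $\bar\pi$-isotypic part of $\text{c-Ind}_{\bar K}^{\bar G}\bar\tau$ splits off, since $\bar\pi$ is supercuspidal. Its complement is finitely generated and has no irreducible quotient, so it is zero.

By Mackey theory, $(\text{c-Ind}_K^G\tau)|_{\bar G}$ is therefore a sum of members of $\Pi$. By (F1), all irreducible subquotients of $\text{c-Ind}_K^G\tau$ are twists of $\pi$. Finally, $\zeta$ occurs in $\text{c-Ind}_K^G\tau$, hence in one of these subquotients. ∎

We record two counting facts. First, suppose $\det C=\mathfrak o^\times$, and let $X(\zeta)$ be the group of characters of $\mathfrak o^\times$ fixing $\zeta$ under twisting. Then $\dim\mathrm{End}_{\bar C}(\zeta)=|X(\zeta)|$.

Second, $\bar G$ has $N$ conjugacy classes of maximal compact subgroups. These subgroups are self-normalizing and are all conjugate under $G$. Suppose $\tau|_{\bar K}$ has $\ell$ distinct constituents, each typical for a member of $\Pi$. Their $G$-conjugates then give each member of $\Pi$ exactly
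$$N\ell/|\Pi|\tag{2}$$
archetypes, all $G$-conjugate.

Now let $\tau_0=\mathrm{Ind}_J^K\lambda$ and $G^0=\det^{-1}(\mathfrak o^\times)=K\bar G$. The restriction $\pi|_{G^0}$ is a sum of $f$ conjugates of $\text{c-Ind}_K^{G^0}\tau_0$. So $\text{c-Ind}_{\bar K}^{\bar G}\tau_0$ is multiplicity-free of length $|\Pi|/f$. It follows that $\tau_0|_{\bar K}$ is multiplicity-free, of length $|X(\tau_0)|$.

By Lemma 3.1, every $\chi\in X(\pi)$ fixes $\Lambda$, hence $\tau_0$. Thus $|X(\tau_0)|\ge|\Pi|/f$. Equality must hold, and each constituent induces irreducibly to $\bar G$, so it is typical. By (2), there are exactly $e$ standard archetypes.

## 4. Proof of Theorem A(1)

Suppose $(\bar K,\bar\tau)$ is a nonstandard archetype. Choose an irreducible $\tau\subset\pi|_K$ containing $\bar\tau$. By Mackey's formula we may conjugate so that
$$K=\mathrm{Aut}_{\mathfrak o}(L),\qquad \mathrm{Hom}_{J\cap K}(\lambda,\tau)\ne0,$$
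where the lattice $L$ is not one of the $L_i$. This conjugation may replace $\bar\pi$ by another member of $\Pi$, which does not affect Lemma 3.2.

Let $W_i$ be the image of $L\cap L_i$ in $V_i$. It is zero for $i\ll0$ and equals $V_i$ for $i\gg0$.

### 4.1. Every $W_i$ is $0$ or $V_i$

Suppose $0\ne W_i\ne V_i$, so that $f\ge2$. Let $\mathcal H$ be the stabilizer of $W_i$ in $\mathcal G=J/J^1$. It contains the image of $J\cap K$. Choose an irreducible $\xi\subset\sigma|_{\mathcal H}$ with $\mathrm{Hom}_{J\cap K}(\kappa\otimes\xi,\tau)\ne0$.

Let $\sigma'$ be any constituent of $\mathrm{Ind}_{\mathcal H}^{\mathcal G}\xi$. By Lemmas 3.2 and 3.1, $\kappa\otimes\sigma'\cong{}^u(\chi\lambda)$ for some $\chi$ and some $u\in U$ with ${}^u(\chi\theta)=\theta$. Write ${}^u(\chi\kappa)=\kappa\otimes\varphi$, with $\varphi$ a character of $\mathcal G$. Then
$$\sigma'\cong{}^u\sigma\otimes\varphi.\tag{3}$$

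Since $\dim\kappa$ is a power of $p$, we may choose $\kappa$ from the outset so that its determinant has $p$-power order. Taking determinants then shows that $\varphi(x)=1$ for every $x\in\bar J$ of finite order prime to $p$.

*First suppose that $f\ne2$ or that $q+1$ is not a power of $2$.* There is a squarefree integer $\ell$, prime to $q(q-1)$, modulo which $q$ has order $f$. Indeed, take $\ell=21$ if $(q,f)=(2,6)$, and a Zsigmondy prime otherwise.

Let $x$ have order $\ell$ in an elliptic torus $\mathbb F_{q^f}^\times\subset\mathcal G$. It acts irreducibly on $V_i$ over $k$, so it has no conjugate in $\mathcal H$. Hence the character of $\mathrm{Ind}_{\mathcal H}^{\mathcal G}\xi$ vanishes at $x$.

A lift of $x$ to $J$ of order $\ell$ has determinant $1$. So (3) gives $\mathrm{tr}\,\sigma'(x)=\mathrm{tr}\,\sigma(u^{-1}xu)$. Let $\vartheta$ be a character of the torus parametrizing $\sigma$, and let $\ell_0$ be the order of $\vartheta(x)$. The element $u^{-1}xu$ is $\mathcal G$-conjugate to a generator of $\langle x\rangle$. By Green's character formula, $\mathrm{tr}\,\sigma'(x)$ is therefore $(-1)^{m-1}$ times a sum of $m$ primitive $\ell_0$-th roots of unity.

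As $\ell_0$ is squarefree, all these roots have the same nonzero trace to $\mathbb Q$. The sum over the constituents $\sigma'$ cannot vanish, a contradiction.

*Now suppose that $f=2$ and that $q+1$ is a power of $2$.* Then $p$ is odd. If $m=2$, then $\mathcal H$ is a Borel subgroup of $\mathrm{GL}_2(k)$. The representation $\mathrm{Ind}_{\mathcal H}^{\mathcal G}\xi$ has nonzero vectors fixed by the opposite unipotent radical. But (3) makes all its constituents cuspidal, a contradiction.

If $m=1$, then $\mathcal G=k_E^\times$ and $\mathcal H=k^\times$. The character $\chi\circ\det$ has $p$-power order on $H^1$, so $u^{p^a}\in J$ for some $a$. Thus $u$ acts on the norm-one group $k_E^1$ by an automorphism of odd order. This group is a cyclic $2$-group, so the action is trivial.

The Teichmüller lifts of $k_E^1$ lie in $\bar J$. So (3) gives $\sigma'=\sigma$ on $k_E^1$. However, the extensions of $\xi$ to $k_E^\times$ have $(q+1)/2\ge2$ distinct restrictions to $k_E^1$. This is again a contradiction.

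### 4.2. Perturbing $\theta$

Use the notation of (F4). The characters of $H^1/H^2\cong\mathfrak Q/\mathfrak Q^2$ are
$$\mu_b(1+x)=\psi(\mathrm{tr}_{B/F[\gamma]}(bx)),\qquad b\in\mathfrak Q^{-1}/\mathfrak B,$$
where $\psi$ is a fixed additive character of $F[\gamma]$ whose conductor is the maximal ideal.

Let $e_\gamma=e/e(F[\gamma]/F)$ be the period of $\mathfrak B$. The class of $b$ is a family of maps $V_{j+1}\to V_j$, indexed by $j$ modulo $e_\gamma$. Call $b$ *invertible* if all these maps are bijective.

**Lemma 4.1.**

1. If $\theta_0\mu_b$ and $\theta_0\mu_{b'}$ intertwine, then $b+\mathfrak B$ and $b'+\mathfrak B$ contain $B^\times$-conjugate elements.
2. If $\theta_0\mu_{b'}={}^u(\chi\theta)$ with $u\in U$, then either $b'$ is invertible, or $b'\in\mathfrak B$ and $e_\gamma=1$.

*Proof.* (1) The group $J^1(\gamma)$ normalizes both characters. An intertwining element intertwines $\theta|_{H^2}$, so it may be taken in $B^\times$. It then intertwines $\theta_0$, and hence intertwines $\mu_b$ with $\mu_{b'}$ on $1+\mathfrak Q$. Trace duality gives the claim.

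(2) Each $g\in{}^u(E^\times J)$ normalizes $\mathfrak A$ and $\theta_0\mu_{b'}$. By (F4), $g\in yJ^1(\gamma)$, where $y\in B^\times$ normalizes $\mathfrak B$ and fixes $b'+\mathfrak B$. So $g$ commutes with the map induced by $b'$ on $\bigoplus_jV_j$.

The group ${}^u(E^\times J)$ preserves no nonzero proper graded subspace. The induced map is therefore zero or injective. If it is zero, then ${}^u(\chi\theta)=\theta_0$, and (F3) gives $e(F[\gamma]/F)=e$. ∎

Since $L$ is not in the chain, §4.1 gives an index $i$ with $W_i=V_i$ and $W_{i+1}=0$. As $W_{i+e}=V_{i+e}$, we have $e\ge2$.

For $h\in H^1\cap K$, the map $V_i\to V_{i+1}$ induced by $h-1$ is zero. Write $\theta=\theta_0\mu_{b_0}$, and let $b$ be obtained from $b_0$ by changing its $i$-th component arbitrarily. Then $\theta_0\mu_b$ agrees with $\theta$ on $H^1\cap K$, so it occurs in a twist $\chi\pi$ by Lemma 3.2.

By Lemma 3.1 with $j=1$, it intertwines a character $\theta_0\mu_{b'}={}^u(\chi\theta)$. Lemma 4.1 now rules out two cases.

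- If $e_\gamma>1$, take the $i$-th component of $b$ to be zero. Since $b'$ is invertible, elements of $b+\mathfrak B$ have determinants of smaller absolute value than elements of $b'+\mathfrak B$. They cannot be conjugate.
- If $e_\gamma=1$ and $B\ne F[\gamma]$, let $\varpi_\gamma$ be a uniformizer of $F[\gamma]$. Take $\varpi_\gamma b$ to be an idempotent of $\mathfrak B$ other than $0$ and $1$. Modulo $\mathfrak Q$, the element $\varpi_\gamma b'$ is zero or invertible, so the reduced characteristic polynomials differ.

Hence $B=F[\gamma]$. This forces $[E:F]=N$, $r\ge2$ and $\gamma=\beta$.

All $q^f$ characters $\theta_0\mu_b$ therefore occur in twists of $\pi$, and no two intertwine. By Lemma 3.1 and (F5), the twisting characters lie in $X_f$. Each $\theta_0\mu_b$ is conjugate to the corresponding $\chi\theta$, by Lemma 4.1(1), so these twisting characters are distinct modulo $X_0$. Thus $\nu(\pi)\ge q^f$.

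### 4.3. Bounding $\nu(\pi)$

Put $e'=e/e_p$. On inertia, $\rho$ has $f$ constituents of dimension $e$. On wild inertia, its constituents have dimension dividing $e_p$. So $\dim\mathrm{End}_{R^y}(\rho)\ge fe'$ for all $y>0$. By (1), every $\chi\in X_f$ has $y(\chi)\le1/e'$.

Take $y=1$ if $e'>1$, and $y=2$ otherwise. Let $Y$ be the group of restrictions of elements of $X_f$ to $R^y$. It is a $p$-group, and twisting by it preserves $\rho|_{R^y}$.

Suppose $\rho|_{R^y}$ has $s$ distinct constituents, of dimension $d$. Then $sd\mid N$ and $d\mid e_p$. The action of $Y$ on these constituents commutes with the transitive action of $W_F$, so its orbits have a common size dividing $s_p$. The stabilizer of a constituent $\rho_1$ has order at most $d^2$, since its elements occur in $\rho_1^\vee\otimes\rho_1$. Hence
$$|Y|\le s_pd^2\le N_pe_p.$$

Class field theory maps $R^y$ onto $U_F^y$. Therefore $\nu(\pi)\le N_pe_p$ if $e'>1$, and $\nu(\pi)\le qN_pe_p$ if $e'=1$. This proves Theorem A(1). ∎

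If $N$ is not a power of $p$, then $e'>1$ or $f>1$. A nonstandard archetype then forces $q\le N_p^2$, that is, $q\mid N^2$. This proves the "if" part of Theorem A(3).

## 5. Constructing archetypes

In this section $e=N$. Identify $V$ with $E$ and $L_i$ with $\mathfrak p_E^i$. For $j\ge0$ put
$$M_j=\mathfrak o+\mathfrak p_E^j,\qquad K_j=\mathrm{Aut}_{\mathfrak o}(M_j),\qquad S_j=U\cap K_j=\{u\in U:u\cdot1\in M_j\}.$$

Let $P$ be the stabilizer in $G$ of the vector $1$. Then $G=E^\times P$, $U=\mathfrak o_E^\times(U\cap P)$ and $U\cap P\subset S_j$. A supercuspidal representation is irreducible on the mirabolic subgroup $P$ (Gelfand–Kazhdan), and $\pi|_P=\text{c-Ind}_{U\cap P}^P\Lambda$. Hence $\Lambda|_{S_j}$ is irreducible.

Since $f=1$, the representation $\pi|_{G^0}=\text{c-Ind}_U^{G^0}\Lambda$ is irreducible. Also, restriction to $\mathfrak o^\times$ identifies $X(\pi)$ with $X(\Lambda)$.

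**Proposition 5.1.** Suppose every constituent of $\mathrm{Ind}_{S_j}^U\Lambda$ is a twist of $\Lambda$. Put $s=[U:S_j]$. Then $\tau=\mathrm{Ind}_{S_j}^{K_j}\Lambda$ is irreducible, and each constituent of $\tau|_{\bar K_j}$ induces irreducibly to a member of $\Pi$. The $G$-conjugates of these constituents give exactly $Ns$ archetypes of $\bar\pi$. Different values of $s$ give different archetypes.

*Proof.* By Frobenius reciprocity, $\mathrm{Ind}_{S_j}^U\Lambda$ is a sum of $s$ distinct twists $\chi_i\Lambda$, each restricting to $\Lambda|_{S_j}$. So $|X(\Lambda|_{S_j})|=s|\Pi|$, and
$$\text{c-Ind}_{K_j}^{G^0}\tau=\bigoplus_{i=1}^s\chi_i\pi|_{G^0}\tag{4}$$
is a sum of distinct irreducible representations. Each summand contains $\tau$ as a Mackey component. Any constituent of $\tau$ therefore already induces to all of (4), so $\tau$ is irreducible. Formula (4) also gives $|X(\tau)|\le s|\Pi|$.

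Apply Mackey's formula to the one-dimensional space of Whittaker functionals on $\pi$. It gives a maximal unipotent subgroup $\mathcal N$ and a character of $\mathcal N\cap U$ occurring exactly once in $\Lambda$. The group $\mathcal N$ fixes a nonzero vector. After conjugating by $E^\times$, that vector is $1$, so $\mathcal N\cap U\subset\bar S_j$.

By Clifford theory all constituents of $\Lambda|_{\bar S_j}$ have the same multiplicity, which must now be $1$. Hence $\Lambda|_{\bar S_j}$ has length $s|\Pi|$.

By (4), its compact induction to $\bar G$ also has length $s|\Pi|$. Thus $\tau|_{\bar K_j}=\mathrm{Ind}_{\bar S_j}^{\bar K_j}\Lambda$ has $s|\Pi|$ constituents, each inducing irreducibly. They are distinct because $|X(\tau)|\le s|\Pi|$. Now apply (2).

Finally, a constituent determines $\tau$ up to twist, and $\dim\tau=s\dim\tau_0$. ∎

**Proposition 5.2.** The following are equivalent:

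1. $\bar\pi$ has a nonstandard archetype;
2. $\nu(\pi)\ge q$;
3. $r\ge2$, and $\theta\mu$ is $U$-conjugate to a twist of $\theta$ for every character $\mu$ of $H^1/H^2$.

When they hold, $\bar\pi$ has at least $N(1+q)$ archetypes.

*Proof.* Theorem A(1) shows that (1) implies (2).

Assume (2). By (F5) and Lemma 3.1, there are $q$ pairwise non-intertwining characters $\theta_0\mu_{b'}$ that are $U$-conjugate to twists of $\theta$. If $r=1$, then $e_\gamma>1$, so all these $b'$ are invertible. But the $V_i$ are lines, so $\mathfrak B^\times$ has only $q-1$ orbits on invertible classes, distinguished by the product of the components. Hence $r\ge2$. Then $|H^1/H^2|=q$, and (3) follows.

Assume (3). We have $[U:S_2]=q$, $U=H^1S_2$ and $H^1\cap S_2=H^2$. Thus
$$\mathrm{Ind}_{J\cap S_2}^J\lambda=\bigoplus_\mu\lambda_\mu,$$
where $\lambda_\mu$ is $\theta\mu$-isotypic and has dimension $\dim\lambda$.

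Write $\theta\mu={}^u(\chi\theta)$, choosing $\chi$ trivial on the Teichmüller group $k^\times$. Then $u$ normalizes $J=k^\times J^1$. Both $\lambda_\mu$ and ${}^u(\chi\lambda)$ restrict on $J^1$ to the Heisenberg representation over $\theta\mu$, and they agree on $k^\times$. So they are isomorphic. Proposition 5.1 with $j=2$ gives $Nq$ nonstandard archetypes. ∎

This proves Theorem A(2).

### The "only if" part of Theorem A(3)

Write $N=N'p^a$ with $p\nmid N'$, and $q=p^s$. We must find a counterexample when $N'=1$ or $s\le2a$.

For each additive character $\alpha$ of $k$, let $\chi_\alpha$ be the character of $F^\times$ that is trivial on $\varpi$, $k^\times$ and $U_F^2$, and equals $\alpha$ on $U_F^1/U_F^2$.

If $N'>1$, let $T/F$ be totally tamely ramified of degree $N'$, and define characters $\varphi_\alpha$ of $T^\times$ in the same way. The characters
$$(\chi_\alpha\circ N_{T/F})\,\varphi_\alpha^{-1}$$
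form an elementary abelian group of order $q$, whose nontrivial elements have level $N'\ge2$. Let $T'/T$ be its class field. It is totally ramified of degree $q$, with the single break $N'$.

**Case 1: $N'=1$ or $s\le a$.** Put $E_1=F$ if $N'=1$, and $E_1=T'$ otherwise. Adjoin a $p$-power root of a uniformizer of $E_1$ to obtain a totally ramified extension $E/F$ of degree $N$, possibly inseparable.

The norms for $E/E_1$ and $T'/T$ induce isomorphisms on the quotients $U^1/U^2$; for the second, see [Se, V §6]. Hence the characters $\chi_\alpha\circ N_{E/F}$ restrict to all $q$ characters of $U_E^1/U_E^2$.

Choose $\beta\in E$ of valuation $-n$, with $n\ge2N$ prime to $N$. It is minimal, so $r=n$ and $H^1=U_E^1U^{\lfloor n/2\rfloor+1}$. The characters $\chi_\alpha\circ\det$ are trivial on the second factor. Any supercuspidal attached to $\beta$ therefore satisfies Proposition 5.2(3).

**Case 2: $N'>1$ and $a<s\le2a$.** Choose $T\subset M\subset T'$ with $[T':M]=p^{2(s-a)}$. The group $\mathrm{Gal}(T'/M)$ has an irreducible projective Heisenberg representation of dimension $p^{s-a}$. By Tate's lifting theorem it lifts to a representation $\rho_0$ of $W_M$. Twisting by any character of $\mathrm{Gal}(T'/M)$ fixes $\rho_0$, so
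$$\chi_\alpha\rho_0\cong\varphi_\alpha\rho_0.\tag{5}$$

Let $\tilde M$ be the Galois closure of $M/F$. Choose $z>2$ so that $R^z\subset W_{\tilde M}$ and $\rho_0$ is trivial on $R^z$. We claim that some character $\xi$ of $W_M$ has a restriction to $R^z$ whose stabilizer in $W_F$ is exactly $W_M$.

For $g\in\mathrm{Gal}(\tilde M/F)$ not fixing $M$ pointwise, the map $x\mapsto N_{\tilde M/M}(gx/x)$ has nonzero differential, by independence of automorphisms. It therefore has infinite image on every unit subgroup $U^j_{\tilde M}$. So the characters whose restriction to $R^z$ is fixed by $g$ form a subgroup of infinite index. No group is a finite union of such subgroups (B. H. Neumann), which proves the claim.

Put $\rho=\mathrm{Ind}_{W_M}^{W_F}(\xi\rho_0)$, of dimension $N$. Decomposing under $R^z$ shows that, for closed normal subgroups $R\supset R^z$ of $W_F$,
$$\dim\mathrm{Hom}_R(\rho,\chi_\alpha\rho)=[W_F:RW_M]\,\dim\mathrm{Hom}_{R\cap W_M}(\rho_0,\chi_\alpha\rho_0).$$
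In particular, $\rho$ is irreducible on inertia, so it is the parameter of a supercuspidal $\pi$ with $e=N$.

Let $0<y\le2/N'$. Then $R^y$ surjects onto $\mathrm{Gal}(T'/T)$. Thus $[W_F:R^yW_M]=N'$, and $\rho_0$ is irreducible on $R^y\cap W_M$. So $\dim\mathrm{End}_{R^y}(\rho)=N'$.

Also $R^y=R^{2/N'}(R^y\cap W_M)$. Hence for $\alpha\ne1$, the character $\varphi_\alpha$ is trivial on $R^y\cap W_M$ exactly when $y>1/N'$. By (5), and Schur's lemma on $R^{2/N'}\cap W_M$, we obtain $y(\chi_\alpha)=1/N'$.

Now (1) gives $D(\chi_\alpha)=1$ for all $\alpha\ne1$. So $\nu(\pi)\ge q$, and Proposition 5.2 applies. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We keep the notation of §5, but now $\pi$ has minimal conductor among its twists. Proposition 5.1 is unaffected by twisting.

By [BH1, §§12–15], $\beta$ is minimal of odd valuation $-n$, so $r=n$. With $h=(n+1)/2$, we have $J=\mathfrak o_E^\times U^h$, and $\lambda$ is a character. The stabilizer of $\theta|_{U^h}$ in $U$ is $J$. Every irreducible representation of $U$ containing $\theta|_{U^n}$ is induced from a simple type of this form, and has dimension $(q-1)q^{h-1}$.

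Every lattice in $E$ is an $E^\times$-multiple of some $M_{2d}$. So the Mackey components of $\pi$ on a maximal compact subgroup are conjugate to the representations
$$\tau_d=\mathrm{Ind}_{S_{2d}}^{K_{2d}}\Lambda,\qquad [U:S_{2d}]=q^d,\qquad d\ge0.$$
Call $d$ *good* if $\tau_d|_{\bar K_{2d}}$ has a constituent typical for a member of $\Pi$. We know that $0$ is good.

Let $Q$ be the group of characters $\chi$ of $\mathfrak o^\times$ with $\chi^2=1$. It contains $X(\pi)$.

### 6.1. A numerical criterion

**Lemma 6.1.** An integer $d\ge1$ is good if and only if
$$2d<n\qquad\text{and}\qquad|Q\cap X_{2d-1}|\ge q^d|X(\pi)|.\tag{6}$$
In that case Proposition 5.1 applies with $j=2d$.

*Proof.* Put $S=S_{2d}$. Every constituent of $\tau_d$ contains the irreducible representation $\Lambda|_S$.

Suppose $2d>n$. For $u\in U^n\cap S$ we have
$$(u-1)\cdot1\in\mathfrak p_E^n\cap M_{2d}\subset\mathfrak p_E^{n+1}.$$
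So one of the two coordinates of $U^n/U^{n+1}\cong k^2$ vanishes on $U^n\cap S$. On this subgroup, $\theta$ therefore agrees with the character of a non-fundamental stratum. If $d$ were good, Lemma 3.2 would give a twist of $\pi$ containing this stratum, hence of smaller level. This contradicts minimality.

Suppose $2d<n$. Every constituent of $\mathrm{Ind}_S^U\Lambda$ contains $\theta|_{U^n}$, so it has dimension $\dim\Lambda$. By Frobenius reciprocity there are $q^d$ distinct constituents.

If $d$ is good, each constituent occurs in a twist of $\pi$, and so is a twist of $\Lambda$ by (F2) and (F3). The converse is Proposition 5.1. It remains to count the twists among these constituents.

We claim that
$$\dim\mathrm{End}_{U^j}(\Lambda)\ge(q-1)q^{j-1}\qquad(1\le j\le n).$$
For $j\le h$, the right side is the number $[U:JU^j]$ of Mackey summands. For $j>h$, the restriction is a sum of $(q-1)q^{h-1}$ characters. Each has multiplicity at least $[JU^{n+1-j}:J]=q^{j-h}$, because $U^{n+1-j}$ centralizes $U^j/U^{n+1}$. This proves the claim.

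The group $Z=\mathfrak o^\times U^{2d}\subset S$ is normal in $U$, of index $(q-1)q^{3d-1}$. An irreducible representation of $U$ sharing a constituent with $\Lambda$ on $Z$ has dimension $\dim\Lambda$, and so has the same restriction to $Z$. The number of such representations is therefore
$$[U:Z]/\dim\mathrm{End}_Z(\Lambda)\le q^d.$$
They are thus exactly the constituents of $\mathrm{Ind}_S^U\Lambda$.

The representation $\mathrm{Ind}_{H^{2d}}^{U^{2d}}\theta$ is irreducible, since $J$ is the stabilizer of $\theta|_{U^h}$. By Lemma 3.1 and (F5), $\chi\Lambda$ and $\Lambda$ share a constituent on $U^{2d}$ exactly when $\chi\in X_{2d-1}$. They agree on $\mathfrak o^\times$ exactly when $\chi\in Q$. So $|Q\cap X_{2d-1}|/|X(\pi)|$ of the $q^d$ constituents are twists of $\Lambda$. ∎

### 6.2. Evaluating the criterion

The projective image of $\rho$ is $A_4$ or $S_4$ if $|X(\pi)|=1$. It is dihedral of order greater than $4$ if $|X(\pi)|=2$, and it is the Klein four-group if $|X(\pi)|=4$.

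By (F5),
$$n=\int_0^\infty\bigl(4-\dim\mathrm{End}_{R^y}(\rho)\bigr)\,dy\ge3t.$$
Equality holds exactly when $\rho$ is scalar on $R^y$ for all $y>t$. This is the case if $|X(\pi)|=1$, because the only nontrivial normal $2$-subgroup of $A_4$ or $S_4$ is the Klein four-group.

Let $Q_x\subset Q$ consist of the characters of level at most $x$. The structure of $\mathfrak o^\times/\mathfrak o^{\times2}$ gives
$$|Q_x|=q^{\lfloor(x+1)/2\rfloor}\quad(0\le x<w),\qquad |Q_x|=|Q|=2q^{w/2}\quad(x\ge w).$$
Also $t\le w$. Indeed, over some tame extension $F'$, the representation $\rho$ has a nontrivial quadratic self-twist. This character has level at most $2v_{F'}(2)$, so it is trivial on $R^y$ for $y>w$, and $\rho$ is reducible there.

Fix $d\ge1$, and define $x$ by
$$\int_0^x\dim\mathrm{End}_{R^y}(\rho)\,dy=2d-1.$$
By (1), $Q\cap X_{2d-1}$ consists of those $\chi\in Q$ with $\chi\rho\cong\rho$ on $R^y$ for all $y>x$. It contains $Q_x$. Let $\varepsilon$ be the index.

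If $x\ge t$, then $\rho|_{R^y}$ is a sum of two characters for $y>x$, so $\varepsilon\le2$. In this range, $\varepsilon=1$ if $|X(\pi)|=1$ or $x\ge w$. Note also that $2d-1\le t$ implies $2d<n$, since $n\ge3t$.

**Case $2d-1<t$.** Here $x=2d-1$ and $|Q_x|=q^d$. Schur's lemma on $R^y$, for $x<y<t$, gives $Q_x\cap X(\pi)=1$. So (6) holds.

**Case $2d-1>t$.** Here $t<x<2d-1$. If $x<w$, then
$$\varepsilon|Q_x|\le|X(\pi)|q^{d-1},$$
and (6) fails.

If $x\ge w$, then $d\ge w/2+1$, and (6) requires $2q^{w/2}\ge q^d|X(\pi)|$. This means $q=2$, $|X(\pi)|=1$ and $d=w/2+1$. For these values $x=t+(w+1-t)/4$, so $x\ge w$ is equivalent to $3t\ge3w-1$. Since $3t=n$ is odd and $t\le w$, this says $t=w-\frac13$. Then $2d=w+2<3w-1=n$, so (6) holds. This is case (c).

**Case $2d-1=t$.** Here $x=t<w$ and $|Q_x|=q^d$, so (6) says $\varepsilon\ge|X(\pi)|$. This holds if $|X(\pi)|=1$, which is case (a). It fails if $|X(\pi)|=4$.

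Suppose $|X(\pi)|=2$. Write $\rho=\mathrm{Ind}_{W_M}^{W_F}\xi$, with $M/F$ ramified quadratic. Let $\iota$ be the involution of $M$, and put $\omega=\xi^\iota/\xi$. The projective image of inertia has order twice that of $\omega|_{\mathfrak o_M^\times}$.

A normal subgroup of the projective image that contains a reflection is noncyclic. Hence $t$ is the break of $M/F$. For $y$ slightly greater than $t$, the group $R^y$ maps onto $U_M^{t+1}$. So $\varepsilon=2$ exactly when both of the following hold:

- $\omega$ is nontrivial on $U_M^{t+1}$, equivalently $n>3t$;
- $\omega=\chi\circ N_{M/F}$ on $U_M^{t+1}$ for some $\chi\in Q$.

For a unit $u$ we have $\iota u/u\in U_M^{t+1}$ and $\omega(\iota u/u)=\omega(u)^{-2}$. The second condition therefore implies $\omega^2=1$ on units.

Conversely, suppose $\omega^2=1$ on units. If $v\in M^\times$ has odd valuation, then $\iota v/v\in U_M^t\setminus U_M^{t+1}$. As $t$ is odd, this element lies outside $\mathfrak o^\times U_M^{t+1}$. By Hilbert 90, $\omega$ is thus trivial on the norm-one elements of $\mathfrak o^\times U_M^{t+1}$. On this group it has the form $\chi\circ N_{M/F}$, and $\chi^2=\omega|_{\mathfrak o^\times}=1$.

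So $\varepsilon=2$ is exactly case (b).

The good integers are therefore $0,\dots,\delta$. By Proposition 5.1, each good $d$ contributes one $G$-conjugacy class of $2q^d$ archetypes.

### 6.3. Which archetypes come from simple types

Suppose an archetype comes from $(J',\lambda')$. Then $\pi$ contains a constituent of $\lambda'|_{\bar J'}$, hence a twist of $\lambda'$. After conjugating and twisting, we may assume that $(J',\lambda')=(J,\lambda)$ and that the maximal compact subgroup is some $\bar K_{2d}\supset\bar J$.

Since $U=JS_{2d}$, we have $\tau_d=\mathrm{Ind}_{J\cap K_{2d}}^{K_{2d}}\lambda$. The archetype occurs in $\mathrm{Ind}_{\bar J}^{\bar K_{2d}}\lambda\subset\tau_d|_{\bar K_{2d}}$, so it belongs to the $d$-th class. Conversely, if $\bar J\subset K_{2d}$, then $\tau_d$ contains $\lambda|_{\bar J}$.

Thus the $d$-th class comes from simple types exactly when $\bar J\cdot1\subset M_{2d}$. Now $J=\mathfrak o_E^\times(U^h\cap P)$ and $\det(U^h\cap P)=U_F^{\lceil h/2\rceil}$. Hence
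$$\bar J\cdot1=\{x\in\mathfrak o_E^\times:N_{E/F}(x)\in U_F^{\lceil h/2\rceil}\}.$$
This proves Theorem B. ∎

*Proof of the Corollary.* Let $F_3/F$ be unramified cubic, with residue field $k_3$. Choose $a\in k_3^\times$ of trace zero to $k$. Then $A=\{0,a,a^q,a^{q^2}\}$ is an additive group of order $4$.

For $b\in A$, take the character of $F_3^\times$ that is trivial on $\varpi$ and $k_3^\times$ and is given on $U_{F_3}^1$ by
$$1+\varpi x\longmapsto(-1)^{\mathrm{tr}_{k_3/\mathbb F_2}(b\bar x)}.$$
These characters define an $A_4$-extension of $F$ with wild break $1$. Lift $A_4\subset\mathrm{PGL}_2(\mathbb C)$ to a parameter $\rho$ of minimal conductor. Then $|X(\pi)|=1$, $t=1$, $n=3$ and $\delta=1$. The class $d=1$ does not come from simple types, because $U_E^1\not\subset\mathfrak o+\mathfrak p_E^2$.

In characteristic $2$ there are biquadratic extensions whose smallest break is arbitrarily large. Lifting the associated projective representations makes $t$, and hence $\delta$, arbitrarily large. ∎

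## 7. Proof of Theorem C

Let $p$ be odd, and normalize valuations by $v(\varpi)=1$. Put
$$E_1=F(\varpi_1),\quad\varpi_1^8=\varpi,\qquad E_2=F(\varpi_2),\quad\varpi_2^4=\varpi.$$
Give $E_i$ the involution $\bar\varpi_i=-\varpi_i$ and the symplectic form $\mathrm{tr}_{E_i/F}(\varpi_ia\bar b)$.

In this section $G=\mathrm{Sp}(E_1\oplus E_2)=\mathrm{Sp}_{12}(F)$. It contains the tame elliptic torus $T=T_1\times T_2$, where $T_i=\{a\in E_i:a\bar a=1\}$. The point $x$ of the building attached to $T$ is the self-dual norm
$$\alpha(a_1,a_2)=\min\left(v(a_1)+\tfrac1{16},\ v(a_2)+\tfrac18\right).$$
For $s>0$, the group $G_{x,s}$ consists of those $g$ such that $g-1$ raises $\alpha$ by at least $s$.

**The representation.** Let $G^1=T_1\times\mathrm{Sp}(E_2)$. Choose a character $\phi_1$ of $G^1$ of depth $5/8$, represented by $(\varpi_1^{-5},0)$. Choose a character $\phi_0$ of $T$ of depth $1/4$, represented by $(0,\varpi_2^{-1})$.

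The eighth roots of unity are distinct modulo $p$. So every root of $G$ outside $G^1$ has valuation $-5/8$ on the first element, and every root of $G^1$ has valuation $-1/4$ on the second. As $p$ is odd, the characters are generic [Yu, §8].

Yu's construction [Yu, Fi] for $T\subset G^1\subset G$ gives a representation $\lambda$ of
$$J=J_1G_{x,5/16},\qquad J_1=TG^1_{x,1/8},$$
such that $\pi=\text{c-Ind}_J^G\lambda$ is irreducible and supercuspidal.

We use the following features of the construction. There are normal subgroups $\mathcal J_+\subset\mathcal J\subset G_{x,5/16}$ of $J$, with $J=J_1\mathcal J$ and $\mathcal J_+\subset G_{x,5/16+}$. The group $\mathcal J_+$ acts in $\lambda$ by a character $\hat\phi_1$. The quotient $W=\mathcal J/\mathcal J_+$ is the off-diagonal part of the graded Lie algebra in degree $5/16$:
$$W=\bigoplus_{a\bmod1}\mathrm{Hom}_k(\mathrm{gr}_aE_1,\mathrm{gr}_{a+5/16}E_2).$$
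The pairing $\hat\phi_1([\cdot,\cdot])$ on $W$ is an additive character composed with a nondegenerate $k$-bilinear alternating form.

**The maximal compact subgroup.** The lattice $L=\mathfrak p_{E_1}^{-4}\oplus\mathfrak o_{E_2}$ has dual $\mathfrak p_{E_1}^{-4}\oplus\varpi^{-1}\mathfrak o_{E_2}$. So its stabilizer $K$ is a maximal compact subgroup of $G$. The group $J_1$ preserves $E_1$, $E_2$ and $\alpha$, so $J_1\subset K$.

The least value of $\alpha$ on $\mathfrak p_{E_1}^{-4}$ is $-7/16$. Its greatest value on $E_2\setminus\mathfrak o_{E_2}$ is $-2/16$. Hence $g\in G_{x,5/16}$ preserves $L$ exactly when $g-1$ induces zero from $\mathrm{gr}_{-7/16}E_1$ to $\mathrm{gr}_{-2/16}E_2$.

Thus $\mathcal J\cap K$ is the preimage of a $k$-hyperplane $W'\subset W$, and $J\cap K=J_1(\mathcal J\cap K)$ has index $q$ in $J$.

**The new type.** The line $W'^\perp$ is isotropic and lies in $W'$. Let $A$ be its preimage in $\mathcal J$. There are $q$ characters of $A$ extending $\hat\phi_1$, and $W/W'$ permutes them simply transitively. The group $J_1$ also permutes them.

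The element $z=(1,-1)\in T$ acts on $W$ by $-1$. As $p$ is odd, it fixes exactly one of these characters. Since $z$ is central in $J_1$, all of $J_1$ fixes that character. Let $\lambda'$ be its eigenspace in $\lambda$. Then $\lambda'$ is stable under $J\cap K$, and
$$\lambda\cong\mathrm{Ind}_{J\cap K}^J\lambda'.$$

Put $\tau=\mathrm{Ind}_{J\cap K}^K\lambda'$. Then $\text{c-Ind}_K^G\tau\cong\pi$. So $\tau$ is irreducible, is a type for $\pi$, and occurs exactly once in $\pi|_K$.

It occurs in the Mackey component of the double coset $KJ$. If ${}^gJ\subset K$, then $KgJ\ne KJ$, because $J\not\subset K$. By multiplicity one, $\tau\not\cong\mathrm{Ind}_{{}^gJ}^K{}^g\lambda$.

Thus $\tau$ is a type on a maximal compact subgroup that is not induced from any conjugate of Yu's type. This contradicts the conjecture stated in [LN1, §1] and [LN2, §1]. ∎
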